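\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\def\L{{\mathcal L}}
\def\K{{\mathcal K}}
\newcommand{\VMO}{\mathrm{VMO}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{An isomorphic characterization of M-embedded spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 Mathematics Subject Classification: 46B03, 46B04, 46B10, 46B25.}

\begin{abstract}
We determine which separable Banach spaces can be renormed to be M-ideals in their biduals. The main result is that $X$ admits such a norm if and only if $X$ has Pe\l czy\'nski's property (u), $X$ contains no copy of $\ell^1$, and $X^*$ embeds into an L-embedded space. This has several consequences. Every subspace of $L^1$ with an unconditional basis is isomorphic to the dual of an M-embedded space. Up to isomorphism, $K(\ell^2)$ is the only predual of the trace class with property (u), and $\VMO$ is the only such predual of $H^1$. We also show that $K(\ell^2)$ does not embed into any space of $o$--$O$ type.
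\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to describe, up to isomorphism, the separable Banach spaces which are M-embedded, that is, M-ideals in their biduals. The definition of this class is an exact norm identity. We will see that two of its classical consequences, one concerning the space and one concerning its dual, already suffice to recover the identity after a change of norm.

M-ideals go back to Alfsen and Effros \cite{AE}, and the study of M-embedded spaces to Harmand and Lima \cite{HL}. Our general reference is \cite{HWW}. An M-embedded space $X$ is an Asplund space, and so contains no copy of $\ell^1$. It has Pe\l czy\'nski's property (u), by a theorem of Godefroy and Li \cite{GL89}. Its dual is L-embedded, where a space $V$ is called L-embedded if $V^{**}=V\oplus_1V_s$ for some subspace $V_s$. Other L-embedded spaces are $L^1$ and the preduals of von Neumann algebras.

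Our starting point is the work of Perfekt \cite{P13,P17}, who showed that spaces defined by little-$o$ conditions are M-embedded. His setting consists of a separable reflexive space $E$ and a family $\L$ of operators from $E$ to a Banach space. The family carries a locally compact, $\sigma$-compact Hausdorff topology for which each map $L\mapsto Lx$ is continuous. One puts
\[
M=\Big\{x\in E:\ \sup_{L\in\L}\|Lx\|<\infty\Big\},\qquad M_0=\Big\{x\in M:\ \lim_{L\to\infty}\|Lx\|=0\Big\},
\]
and requires that $M$, normed by this supremum, is a Banach space continuously and densely contained in $E$. Under an approximation assumption, $M_0^{**}=M$ and $M_0$ is M-embedded. We then say that $M_0$ is of $o$--$O$ type. This covers $\VMO$, the little Bloch space and many others, and it raises the converse problem of recognizing an M-embedded space from its linear topological structure. We are not aware of an earlier solution to this problem.

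Let $\pi\colon X^{***}\to X^*$ denote the canonical projection. Our main theorem is the following.

\begin{theorem}\label{thm:main}
For a separable Banach space $X$ the following are equivalent.
\begin{enumerate}
\item $X$ has an equivalent norm in which it is M-embedded.
\item $X$ has property (u), $X$ contains no copy of $\ell^1$, and $X^*$ is isomorphic to a subspace of an L-embedded space.
\item There is a bounded real function $\varphi$ on $B_{X^*}$ such that $\varphi+\re f$ is weak$^*$ upper semicontinuous on $B_{X^*}$ for every $f\in B_{X^{**}}$.
\item For some equivalent norm and some $s>0$,
\begin{equation}\label{eq:Ms}
\|y\|\ge\|\pi y\|+s\|y-\pi y\|,\qquad y\in X^{***}.
\end{equation}
\end{enumerate}
\end{theorem}

In the absence of $\ell^1$, property (u) says that each $f\in X^{**}$ is a difference of bounded semicontinuous functions on $B_{X^*}$ \cite{HOR}. Condition (3) asks that one function serve for all $f$ in the unit ball. It is thus a uniform version of property (u).

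\begin{remark}
No hypothesis in (2) can be omitted.
\begin{itemize}
\item The space $C(\omega^\omega)$ has dual $\ell^1$ but fails (1), by \cite{GL90}.
\item The separable $\L^\infty$ spaces with the Schur property \cite{BD} have property (u), and their duals embed into $L^1$-spaces. They contain $\ell^1$.
\item The space $\ell^2(c_0)$ has a shrinking unconditional basis but fails (3). Indeed, adding successively $n^{-1/2}$ times a distant unit vector in each of $n$ summands of $\ell^2(\ell^1)$ forces $\varphi$ to drop by at least $\sqrt n/2$.
\end{itemize}
Separability is needed as well. If $\Omega$ is a separable non-metrizable compact space with empty third derived set, then every separable subspace of $C(\Omega)$ embeds into $c_0$, so (2) holds. But $C(\Omega)$ is not weakly compactly generated, as M-embedded spaces are (\cite{HWW}, III.4).
\end{remark}

Condition (2) mentions no particular norm and no particular embedding, which makes it easy to check.

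\begin{corollary}\label{cor:unc}
\begin{enumerate}
\item A separable Banach space quotient of a $C^*$-algebra is isomorphic to an M-embedded space if and only if it has property (u) and contains no copy of $\ell^1$.
\item Let $Z$ be a space with an unconditional basis which embeds into an L-embedded space, for instance into $L^1$. Then $Z$ is isomorphic to the dual of an M-embedded space. In particular, $Z$ can be renormed to be L-embedded.
\end{enumerate}
\end{corollary}

Part (1) holds because the dual of a $C^*$-algebra is L-embedded. In part (2), $Z$ is weakly sequentially complete (\cite{HWW}, IV.2), so its basis is boundedly complete. Hence $Z$ is isomorphic to the dual of a space with a shrinking unconditional basis, and that space satisfies condition (2) of the theorem.

The dual of a non-reflexive M-embedded space has many isomorphic preduals. Our second theorem shows that property (u) picks out the M-embedded one. We write $c_0(Y)$ for the $c_0$-sum of countably many copies of $Y$, and $\simeq$ for isomorphism.

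\begin{theorem}\label{thm:unique}
Let $Y$ be an M-embedded space such that $Y^*$ has a Schauder basis. Let $X$ be a Banach space with property (u) such that $X^*\simeq Y^*$. Then $c_0(X)\simeq c_0(Y)$. If $Y\simeq c_0(Y)$, then $X\simeq Y$.
\end{theorem}

\begin{corollary}\label{cor:KVMO}
Suppose that $X$ has property (u).
\begin{enumerate}
\item If $X^*$ is isomorphic to the trace class, then $X\simeq K(\ell^2)$.
\item If $X^*$ is isomorphic to the Hardy space $H^1(\mathbb T)$, then $X\simeq\VMO(\mathbb T)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Godefroy and Li \cite{GL90} proved that a separable M-embedded $\L^\infty$ space is isomorphic to $c_0$. The case $Y=c_0$ of Theorem \ref{thm:unique} is the subject of their Question IV.2; see also \cite{AGM}. Our concern is with spaces such as $K(\ell^2)$ and $\VMO$, which contain infinite-dimensional reflexive subspaces, so that no embedding into $c_0$ is available.

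Some approximation hypothesis on $Y^*$ is necessary, by an example of Johnson and Schechtman (see \cite{JO}). Let $N\subset c_0$ fail the approximation property, and let $N_k\uparrow$ be finite-dimensional subspaces with dense union. Let $Y_1$ be the space of convergent sequences $(x_k)$ with $x_k\in N_k$, and let $X_1=(\bigoplus N_k)_{c_0}\oplus N$. Then $c_0(X_1)$ and $c_0(Y_1)$ embed into $c_0$ and have isomorphic duals, but only the second has the approximation property.
\end{remark}

Finally, the class described by Theorem \ref{thm:main} is strictly larger than the one produced by the $o$--$O$ construction, even up to isomorphism.

\begin{proposition}\label{prop:oO}
$K(\ell^2)$ is not isomorphic to a subspace of a space of $o$--$O$ type. Consequently, no space of $o$--$O$ type has a dual isomorphic to the trace class.
\end{proposition}

Several earlier ideas enter the proofs. Inequality \eqref{eq:Ms} was studied by Cabello and Nieto \cite{CN}, who showed that it implies property (u). The closest precedent for (4)$\Rightarrow$(1) is the theorem of Godefroy, Kalton and Lancien \cite{GKL}, following \cite{KW}, that a separable space with a Lipschitz weak$^*$ Kadec--Klee norm embeds into $c_0$. That theorem applies only when $X^*$ has the Schur property. The function $\varphi$ is a counterpart, for a whole family of functions, of the transfinite oscillation in \cite{Ros}. Lemma \ref{lem:generic} is a Baire category relative of Pfitzner's theorem \cite{Pf} that L-embedded spaces have property (V$^*$). Proposition \ref{prop:oO} exploits triangular truncation in the manner of \cite{KP}.

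Section 2 collects the preliminaries, and Section 3 contains the proof of Theorem \ref{thm:main}. Theorem \ref{thm:unique}, its corollary, and Proposition \ref{prop:oO} are proved in Section 4.

\section{Definitions and preliminaries}

\subsection{M-ideals and property (u)}
Scalars may be real or complex. A closed subspace $J\subset W$ is an M-ideal if $J^\perp$ is the range of a projection $P$ on $W^*$ with $\|w^*\|=\|Pw^*\|+\|w^*-Pw^*\|$. A space is M-embedded precisely when \eqref{eq:Ms} holds with $s=1$ (\cite{HWW}, III.1.2). Closed subspaces and $c_0$-sums of M-embedded spaces are M-embedded (\cite{HWW}, III.1.6). We need two further facts.

\begin{theorem}[\cite{HWW}, I.2.2]\label{thm:3ball}
$J$ is an M-ideal in $W$ if and only if for all $v_1,v_2,v_3\in B_J$, $g\in B_W$ and $\varepsilon>0$ there is an $x\in J$ with $\|v_i+g-x\|\le1+\varepsilon$ for $i=1,2,3$.
\end{theorem}

\begin{theorem}[Ando, Choi--Effros; \cite{HWW}, II.2.1]\label{thm:ACE}
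Let $J$ be an M-ideal in $W$, and let $X$ be separable with the bounded approximation property. Then every bounded operator $X\to W/J$ lifts to a bounded operator $X\to W$.
\end{theorem}

A series $\sum x_k$ in $X$ is weakly unconditionally Cauchy if
\[
\sup_{z\in B_{X^*}}\sum_k|z(x_k)|<\infty.
\]
The space $X$ has property (u) if every weak$^*$ limit in $X^{**}$ of a sequence from $X$ is the weak$^*$ sum of such a series. Spaces with an unconditional basis have this property. If $X$ is separable and contains no copy of $\ell^1$, then every element of $X^{**}$ is the weak$^*$ limit of a sequence from $X$ \cite{OR}.

\subsection{Convex blocks}
By convex blocks of $(w_n)$ we mean a sequence $w_n'\in\conv\{w_m:m\ge n\}$. Passing to convex blocks preserves weak$^*$ limits, as well as any convex condition satisfied by all the terms. The next two lemmas may therefore be applied finitely many times in succession.

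\begin{lemma}\label{lem:blocks}
Let $(w_n)$ be a sequence in a Banach space $W$ such that $\varlimsup_n\re y(w_n)\le r$ for all $y\in B_{W^*}$, and let $r'>r$. Then $(w_n)$ has convex blocks of norm less than $r'$.
\end{lemma}

\begin{proof}
Otherwise some $\conv\{w_m:m\ge n\}$ misses the open ball of radius $r'$. A separating functional $y$ of norm one then satisfies $\re y(w_m)\ge r'$ for all $m\ge n$.
\end{proof}

\begin{lemma}\label{lem:orth}
Assume \eqref{eq:Ms}. Let $a\in B_X$, $f\in B_{X^{**}}$ and $\varepsilon>0$, and let $x_n\in X$ converge weak$^*$ to $f$. Then $(x_n)$ has convex blocks with $\|a+s(f-x_n')\|<1+\varepsilon$.
\end{lemma}

\begin{proof}
For $y\in B_{X^{***}}$ we have
\[
y\big(a+s(f-x_n)\big)\longrightarrow(\pi y)(a)+s(y-\pi y)(f).
\]
By \eqref{eq:Ms} the limit has modulus at most $1$. Apply Lemma \ref{lem:blocks} in $X^{**}$.
\end{proof}

\begin{lemma}\label{lem:tail}
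If $X^*$ is separable, then $X$ has an equivalent norm in which every $f\in X^{**}$ is the weak$^*$ limit of a sequence $x_n\in X$ with $\varlimsup\|f-x_n\|\le\|f\|$.
\end{lemma}

\begin{proof}
By Zippin's theorem \cite{Z}, $X$ embeds into a space $W$ with a shrinking basis. Let $P_n$ be the basis projections, with $P_0=0$. Renorm $W$ by $\sup_{n\ge0}\|w-P_nw\|$, so that $\|I-P_n\|\le1$. For $f\in X^{**}\subset W^{**}$, choose $u_n\in X$ converging weak$^*$ to $f$. Then $u_n-P_n^{**}f\to0$ weakly in $W$, so this sequence has norm null convex blocks. Since $\|f-P_n^{**}f\|\le\|f\|$, the corresponding convex blocks of $(u_n)$ are as required.
\end{proof}

\section{Proof of the main theorem}

In this section $X$ is separable, and $K$ is the compact metrizable space $(B_{X^*},w^*)$. A \emph{jump} is a triple $((z_n),z,\delta)$ such that $z_n\to z$ in $K$ and
\[
\delta=\lim_n|f(z_n-z)|\quad\text{for some }f\in B_{X^{**}}.
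\]
Different jumps may require different functionals $f$. The L-embedded space is used only to show that one functional can detect countably many jumps.

\begin{lemma}\label{lem:generic}
Suppose that $X^*$ embeds into an L-embedded space, and let $\Sigma$ be a countable set of jumps. Then there is a $g\in X^{**}$ such that $\varlimsup_n|g(z_n-z)|\ge\delta$ for all $((z_n),z,\delta)\in\Sigma$.
\end{lemma}

\begin{proof}
Regard $X^*$ as a closed subspace of an L-embedded space $(V,|\cdot|)$, scaled so that $|z|\ge\|z\|$ on $X^*$. Then $X^{***}\subset V^{**}$, and the same inequality holds on $X^{***}$.

Fix a jump with $\delta>0$, and let $y\in X^{***}$ be a weak$^*$ cluster point of $(z_n-z)$. Then $\pi y=0$ and $\|y\|\ge\delta$. For $w\in X^*$ we have $y=(I-\pi)(y-w)$, and hence $|y-w|\ge\delta/2$. Write $y=v+v_s$ with $v\in V$ and $v_s\in V_s$. If $h\in B_{V^*}$ vanishes on $X^*$, then $y(h)=0$, so $|h(v)|\le|v_s|$. Thus $\dist(v,X^*)\le|v_s|$ and $\dist(y,X^*)\le2|v_s|$. It follows that $|v_s|\ge\delta/4$.

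We claim that the weak$^*$ open sets
\[
G_m=\{h\in B_{V^*}:\ |h(z_n-z)|>\delta/5\text{ for some }n\ge m\}
\]
are dense in $B_{V^*}$. Given $h_0\in B_{V^*}$, choose a unimodular $\omega$ with $\big|h_0(v)+\omega|v_s|\big|\ge|v_s|$. Consider the functional on $V\oplus_1\operatorname{span}\{v_s\}$ which equals $h_0$ on $V$ and takes the value $\omega|v_s|$ at $v_s$. It has norm at most $1$. By the theorems of Hahn--Banach and Goldstine, every weak$^*$ neighbourhood of $h_0$ contains an $h\in B_{V^*}$ with $|y(h)|>\delta/5$. Since $y$ is a cluster point of $(z_n-z)$, this $h$ belongs to $G_m$.

By Baire's theorem in the compact space $B_{V^*}$, some $h$ belongs to all the sets $G_m$ arising from all the jumps in $\Sigma$. Take $g=5h|_{X^*}$.
\end{proof}

\begin{proposition}\label{prop:23}
In Theorem \ref{thm:main}, (2) implies (3).
\end{proposition}

\begin{proof}
For a countable set $\Sigma$ of jumps, let $\Theta(\Sigma)$ be the set of bounded upper semicontinuous functions $\theta\ge0$ on $K$ such that
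\begin{equation}\label{eq:jump}
\theta(z)\ge\varliminf_n\theta(z_n)+\delta
\end{equation}
for every $((z_n),z,\delta)\in\Sigma$.

We first show that $\Theta(\Sigma)$ is nonempty. Take $g$ from Lemma \ref{lem:generic}. By (2), $g$ is the weak$^*$ sum of a series $\sum x_k$ in $X$ with $C=\sup_{z\in K}\sum|z(x_k)|<\infty$. Put $\theta(z)=C-\sum|z(x_k)|$. For $|\omega|\le1$ the function
\[
\theta(z)+\re\omega g(z)=C-\sum_k\big(|z(x_k)|-\re\omega z(x_k)\big)
\]
is upper semicontinuous, since the terms of the series are continuous and nonnegative. For a jump in $\Sigma$, choose a subsequence and a unimodular $\omega$ such that $\omega g(z_n-z)$ converges to a real number which is at least $\delta$. Semicontinuity gives \eqref{eq:jump}, so $\theta\in\Theta(\Sigma)$.

The pointwise infimum $\theta_\Sigma$ of $\Theta(\Sigma)$ again belongs to $\Theta(\Sigma)$, and it increases with $\Sigma$. The sets
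\[
H_\Sigma=\{(z,t):0\le t\le\theta_\Sigma(z)\}
\]
are closed in the separable metrizable space $K\times[0,\infty)$. Choose a countable dense subset of their union. It is contained in $\bigcup_jH_{\Sigma_j}$ for some sequence $(\Sigma_j)$. Let $\Sigma^*=\bigcup_j\Sigma_j$. The closed set $H_{\Sigma^*}$ contains the dense subset, and therefore contains every $H_\Sigma$. Hence the bounded function $\varphi=\theta_{\Sigma^*}$ does not change when a further jump is added to $\Sigma^*$. In other words, $\varphi$ satisfies \eqref{eq:jump} for \emph{every} jump.

Let $f\in B_{X^{**}}$ and $z_n\to z$ in $K$. Along any subsequence for which $\varphi(z_n)$ and $f(z_n)$ converge, we obtain
\[
\varphi(z)\ge\lim\varphi(z_n)+\lim\re f(z_n-z).
\]
Thus $\varphi+\re f$ is upper semicontinuous.
\end{proof}

\begin{proposition}\label{prop:34}
In Theorem \ref{thm:main}, (3) implies (4).
\end{proposition}

\begin{proof}
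Call a nonnegative function with the property in (3) a control. The pointwise infimum of all controls is a control, and we denote it by $\varphi$. By minimality, $\varphi(\omega z)=\varphi(z)$ for unimodular $\omega$.

The function $\varphi$ is concave. Indeed, fix $0<t<1$. For fixed $z$, the function $w\mapsto\varphi(tz+(1-t)w)/(1-t)$ is a control, so $\varphi(tz+(1-t)w)\ge(1-t)\varphi(w)$. Hence, for fixed $w$, the function
\[
z\mapsto t^{-1}\big(\varphi(tz+(1-t)w)-(1-t)\varphi(w)\big)
\]
is nonnegative. It is therefore a control, and so it dominates $\varphi$.

In particular $\varphi\le\varphi(0)$. Let $C=1+\varphi(0)$ and
\[
H(z)=\varphi(0)-\varphi(z)+C\|z\|,\qquad z\in K.
\]
Then $H$ is convex and $C\|z\|\le H(z)\le2C\|z\|$. Moreover, $H-\re f$ is lower semicontinuous for every $f\in B_{X^{**}}$. The set $A=\{z\in K:H(z)\le C/2\}$ is weak$^*$ compact and absolutely convex, and $\frac14K\subset A\subset\frac12K$. So $A$ is the dual unit ball of an equivalent norm $|\cdot|$ on $X$.

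Let $y\in X^{***}$ with $|y|\le1$, and put $z=\pi y\in A$. Let $f\in B_{X^{**}}$, in the original norm, be such that $\delta=(y-z)(f)\ge0$. By Goldstine's theorem and the separability of $X$, there are $z_n\in A$ with $z_n\to z$ in $K$ and $f(z_n)\to y(f)$. Lower semicontinuity of $H-\re f$ yields $H(z)\le C/2-\delta$. Put $t=\delta/(2C)$, so that $t\le1/4$. Since $2z\in K$, convexity gives
\[
H((1+t)z)\le(1-t)H(z)+tH(2z)\le H(z)+2Ct\le C/2.
\]
Hence $|z|\le(1+t)^{-1}\le1-\delta/(4C)$. Taking the supremum over $f$, and using that $|\cdot|\le4\|\cdot\|$ on $X^{***}$, we find that
\[
|\pi y|+\frac{|y-\pi y|}{16C}\le1.
\]
This is \eqref{eq:Ms} with $s=1/(16C)$.
\end{proof}

It remains to raise $s$ to $1$. We shall generate a new unit ball by sums of successive, nearly orthogonal vectors. The sets from which the vectors are drawn will all have the same image in $X^{**}/X$, up to closure, and this is what makes the resulting estimate exact.

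\begin{proposition}\label{prop:41}
If (4) of Theorem \ref{thm:main} holds, then $X^*$ is separable and (1) holds.
\end{proposition}

\begin{proof}
Let $|\cdot|$ be a norm satisfying \eqref{eq:Ms}. Suppose that $z_n\to z$ weak$^*$ within the unit sphere of $(X^*,|\cdot|)$. Every cluster point $y\in X^{***}$ of $(z_n)$ has $|y|\le1$ and $\pi y=z$, so $y=z$ by \eqref{eq:Ms}. Thus $z_n\to z$ weakly. Since the sphere is separable and metrizable in the weak$^*$ topology, $X^*$ is separable.

Let $\|\cdot\|$ be a norm given by Lemma \ref{lem:tail}, scaled so that $|x|\le\|x\|$ on $X$. Fix a dense sequence $(z_j)$ in $X^*$, and finite-dimensional subspaces $F_1\subset F_2\subset\cdots$ with dense union in $X$. For $k\ge1$, let $O_k$ be the set of $u\in X$ such that
\begin{gather*}
\|u\|\le1,\qquad|z_j(u)|\le2^{-k}\quad(j\le k),\\
|a+su|\le1+2^{-k}\quad(a\in F_k,\ |a|\le1).
\end{gather*}
Each $O_k$ is a closed, absolutely convex neighbourhood of $0$. Denote by $\widetilde O_k$ its weak$^*$ closure in $X^{**}$, and by $q\colon X^{**}\to X^{**}/X$ the quotient map.

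\emph{Step 1. If $f\in X^{**}$ and $\|f\|<1$, then $qf\in q(\widetilde O_k)$ for every $k$.}

Let $a_1,\dots,a_m$ be a $2^{-k-1}$-net in the unit ball of $(F_k,|\cdot|)$. Choose $x_n\in X$ converging weak$^*$ to $f$ with $\|f-x_n\|<1$. Apply Lemma \ref{lem:orth} once for each $a_i$, and take a sufficiently late term $x$ of the resulting sequence. Then $g=f-x$ satisfies
\[
\|g\|<1,\qquad|z_j(g)|<2^{-k}\ \ (j\le k),\qquad|a_i+sg|<1+2^{-k-1}\ \ (i\le m).
\]
Now let $u_n\in X$ converge weak$^*$ to $g$. Apply Lemma \ref{lem:blocks} to $(u_n)$ in $(X,\|\cdot\|)$, and to each $(a_i+su_n)$ in $(X,|\cdot|)$. We obtain convex blocks of $(u_n)$ which eventually satisfy the same inequalities as $g$, and hence lie in $O_k$. Thus $g\in\widetilde O_k$.

\emph{Step 2. The new norm.}

Let $\Gamma_k$ be the set of all finite sums $u_1+\dots+u_m$, including $0$, such that
\[
u_i\in O_{k_i}\cap F_{k_{i+1}},\qquad k\le k_1<k_2<\dots<k_{m+1}.
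\]
Suppose that $a=s(u_1+\dots+u_{i-1})$ satisfies $|a|\le\lambda$, where $\lambda\ge1$. Since $a\in F_{k_i}$ and $u_i/\lambda\in O_{k_i}$, we get $|a+su_i|\le\lambda(1+2^{-k_i})$. By induction, $|v|\le3/s$ for all $v\in\Gamma_1$.

Let $D_k$ be the weak$^*$ closed convex hull of $\Gamma_k$ in $X^{**}$. These sets are weak$^*$ compact, absolutely convex, and decreasing in $k$. For $g\in D_k$ and $j\le k$ we have $|z_j(g)|\le2^{1-k}$. Therefore
\begin{equation}\label{eq:null}
g_k\in D_k\ \text{for all }k\quad\Longrightarrow\quad g_k\to0\ \text{weak}^*.
\end{equation}
Since $O_k$ is a convex neighbourhood of $0$, the set $O_k\cap\bigcup_mF_m$ is dense in it, and so $\widetilde O_k\subset D_k$. In particular, the closed convex hull of $\Gamma_1$ in $X$ is the unit ball of an equivalent norm $\|\cdot\|'$. The unit ball of its bidual norm is $D_1$.

\emph{Step 3. For every $k$, $q(D_1)$ is contained in the norm closure of $q(D_k)$.}

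It suffices to show that $q(D_k)$ is contained in the norm closure $\Delta$ of $q(D_{k+1})$. Consider the weak$^*$ compact convex sets
\[
T_m=(O_k\cap F_m)+D_m\quad(k<m<\infty),\qquad T_\infty=\widetilde O_k,
\]
and let $T$ be their union. Splitting off the first term of a sum with $k_1=k$, we see that $\Gamma_k\subset T$. By \eqref{eq:null}, every weak$^*$ cluster point of a sequence taken from $T_m$ with $m\to\infty$ lies in $T_\infty$. Hence $T$ is weak$^*$ compact and metrizable, and every $g\in D_k$ is the barycentre of a Borel probability measure on $T$.

Partition $T$ into Borel subsets of the sets $T_m$, and take the barycentres of the normalized restrictions of the measure. This gives
\[
g=\sum_{k<m\le\infty}\lambda_mg_m,\qquad g_m\in T_m,\quad\lambda_m\ge0,\quad\sum\lambda_m=1,
\]
where the series converges in norm. For finite $m$ we have $qg_m\in q(D_m)\subset\Delta$. Since $\|g_\infty\|\le1$ and $\widetilde O_{k+1}\subset D_{k+1}$, Step 1 shows that $qg_\infty\in\Delta$. As $\Delta$ is closed and convex, $qg\in\Delta$.

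\emph{Step 4. $(X,\|\cdot\|')$ is M-embedded.}

We verify the condition of Theorem \ref{thm:3ball}. By density, we may take $v_1,v_2,v_3\in\conv\Gamma_1$. Let $k$ exceed all the indices which occur in their representations. Appending a sum from $\Gamma_k$ to any of the sums involved produces an element of $\Gamma_1$. Hence $v_i+D_k\subset D_1$ for each $i$. Given $g\in D_1$ and $\varepsilon>0$, Step 3 provides $x\in X$ and $d\in D_k$ with $\|g-x-d\|'<\varepsilon$. Then
\[
\|v_i+g-x\|'\le\|v_i+d\|'+\varepsilon\le1+\varepsilon,\qquad i=1,2,3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three propositions give (2)$\Rightarrow$(3)$\Rightarrow$(4)$\Rightarrow$(1). Conversely, let $X$ be M-embedded. It has property (u) by \cite{GL89}, and $X^*$ is L-embedded by \eqref{eq:Ms} with $s=1$. By Proposition \ref{prop:41}, $X^*$ is separable, so $X$ contains no copy of $\ell^1$.
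\end{proof}

\section{Uniqueness of preduals}

We begin with a consequence of Theorem \ref{thm:ACE}.

\begin{lemma}\label{lem:split}
Let $W$ be M-embedded, and let $X$ be separable with the bounded approximation property. Suppose that $Q\colon W\to X$ and $j\colon X\to W^{**}$ are bounded operators with $Q^{**}jx=x$ for all $x\in X$. Then $Q$ has a bounded linear right inverse, so that $X$ is isomorphic to a complemented subspace of $W$.
\end{lemma}

\begin{proof}
The hypothesis shows that $Q^*$ is bounded below, so $Q$ is onto. Its kernel $N$ is M-embedded, and $\ker Q^{**}=N^{**}$. For $x=Qw$, the class of $w-jx$ in $N^{**}/N$ depends only on $x$, and does so boundedly and linearly. Theorem \ref{thm:ACE} lifts this map to an operator $\Lambda\colon X\to N^{**}$. Then $jx+\Lambda x\in w+N$, so $j+\Lambda$ maps $X$ into $W$ and is a right inverse of $Q$.
\end{proof}

If $Y$ has a basis, we write $Y_k$ for the span of the first $k$ basis vectors, and put $C_Y=(\bigoplus_kY_k)_{c_0}$. This is a complemented subspace of $c_0(Y)$.

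\begin{proposition}\label{prop:compl}
Let $X$ and $Y$ be M-embedded spaces with shrinking bases, and suppose that $X^*\simeq Y^*$. Then $X$ is isomorphic to a complemented subspace of $Y\oplus C_Y$.
\end{proposition}

\begin{proof}
Identify $Y^*$ with $X^*$ and $Y^{**}$ with $X^{**}$. Norms and unit balls will refer to $X^{**}$; on $Y$ this norm is equivalent to the given one. Let $P_n$ and $R_n$ be the basis projections of $X$ and $Y$, extended to $X^{**}$ as second adjoints. Both sequences are adjoints of operators converging strongly to the identity on $X^*$.

We choose $S_k\in\conv\{P_n:n\ge k\}$ recursively. Let $F_0=\{0\}$, and let $F_k\subset X$ be the span of the ranges of $S_1,\dots,S_k$. We require that, for all $a\in B_{F_{k-1}}$ and $e\in B_{Y_k}$,
\begin{align}
\|a+(I-S_k)e\|&<1+2^{-k},\label{eq:a}\\
\|a+(S_{k+1}-S_k)e\|&<1+2^{-k}.\label{eq:b}
\end{align}
The pairs $(a,e)$ range over a compact set and the $P_n$ are uniformly bounded. It is therefore enough to obtain each inequality, with a margin, on a finite net. Since $P_ne\to e$ weak$^*$, Lemma \ref{lem:orth} with $s=1$ shows that \eqref{eq:a} holds for suitable convex blocks of $(P_n)$. Once $S_k$ satisfies \eqref{eq:a}, the vectors $a+(P_n-S_k)e\in X$ converge weak$^*$ to $a+(I-S_k)e$. Lemma \ref{lem:blocks} then gives convex blocks which satisfy \eqref{eq:b}. A further blocking gives \eqref{eq:a} for $k+1$, and we take $S_{k+1}$ from the resulting sequence.

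For a finitely supported sequence $e_k\in B_{Y_k}$, put
\[
B(e_1,e_2,\dots)=\sum_k(S_{k+1}-S_k)e_k.
\]
The terms of index at most $k-2$ lie in $F_{k-1}$. By \eqref{eq:b} and induction, the sums over even and over odd $k$ each have norm at most $3$. So $B$ extends to a bounded operator $C_Y\to X$.

Next, for $y\in Y_n$ and with $R_0=0$, summation by parts gives
\begin{equation}\label{eq:U}
Uy:=\sum_kS_k(R_k-R_{k-1})y=S_ny-B(R_1y,\dots,R_{n-1}y,0,\dots).
\end{equation}
Hence $U$ extends to a bounded operator $Y\to X$. Define $Q\colon Y\oplus C_Y\to X$ by $Q(y,c)=Uy+Bc$. Its domain is M-embedded in the maximum of the norms inherited from $Y$. The operators $j_n\colon X\to Y\oplus C_Y$ given by
\[
j_nx=\big(R_nx,\ (R_1x,\dots,R_{n-1}x,0,\dots)\big)
\]
are uniformly bounded. By \eqref{eq:U}, $Qj_nx=S_nR_nx$. This converges weakly to $x$, by the strong convergence on $X^*$ noted above. The weak$^*$ limit $j$ of $(j_n)$ along a free ultrafilter therefore satisfies $Q^{**}jx=x$, and Lemma \ref{lem:split} applies.
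\end{proof}

We shall use Pe\l czy\'nski's decomposition method in the following form. If each of $X$ and $Y$ is isomorphic to a complemented subspace of the other, and $Y\simeq c_0(Y)$, then $X\simeq Y$.

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Since $X^*$ is separable, $X$ is separable and contains no copy of $\ell^1$. By Theorem \ref{thm:main}, we may assume that $X$ is M-embedded. A space whose dual has a basis has a shrinking basis \cite{JRZ}, so Proposition \ref{prop:compl} applies in both directions. It shows that $X$ is complemented in $c_0(Y)$ and that $Y$ is complemented in $c_0(X)$. By the decomposition method, $c_0(X)\simeq c_0(Y)$.

Suppose now that $Y\simeq c_0(Y)$. Then $X$ is complemented in $Y$, and $Y$ is complemented in $X\oplus C_X$. It remains to prove that $X\simeq X\oplus C_X$.

Let $(G_k)$ list the spaces $X_n$, each infinitely often, and put $C=(\bigoplus G_k)_{c_0}$. Since $X^*\simeq\ell^1(X^*)$, there is an operator
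\[
\iota\colon\Big(\bigoplus_{k,i\ge1}G_k^*\Big)_{\ell^1}\to X^*
\]
with a bounded left inverse $\rho$. Denote its components by $\iota_{k,i}\colon G_k^*\to X^*$, and let $P_k$ be the basis projections of $X$. For fixed $k$, the operators $P_k^*\iota_{k,i}$ form a bounded sequence in a finite-dimensional space. Choose $i_k\ne i_k'$ such that $\alpha_k=\iota_{k,i_k}-\iota_{k,i_k'}$ satisfies $\|P_k^*\alpha_k\|\le1/k$. Then $Qx=(\alpha_k^*x)_k$ defines a bounded operator from $X$ into $C$, and $Q^*(\xi_k)_k=\sum\alpha_k\xi_k$.

The map $\rho$, followed by restriction to the coordinates $(k,i_k)$, is a left inverse of $Q^*$. So $Q^{**}$ has a right inverse, and Lemma \ref{lem:split} shows that $C$ is complemented in $X$. Since $C\simeq C\oplus C_X$, we conclude that $X\simeq X\oplus C_X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:KVMO}]
The space $K(\ell^2)$ is M-embedded, and the matrix units form a basis of its dual in a suitable order \cite{KP}. The block diagonal operators form a complemented copy of $c_0(K(\ell^2))$, so $K(\ell^2)\simeq c_0(K(\ell^2))$. This proves (1).

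For (2), let $Y$ be the dyadic $\VMO$ space. The Haar system is a shrinking unconditional basis of $Y$, and $Y^*\simeq H^1(\mathbb T)$ by Maurey's theorem \cite{Ma}. By Theorem \ref{thm:main}, $Y$ can be renormed to be M-embedded. The Haar functions supported in a sequence of disjoint dyadic intervals span a complemented copy of $c_0(Y)$, so $Y\simeq c_0(Y)$. Hence every isomorphic predual of $H^1(\mathbb T)$ with property (u) is isomorphic to $Y$. This applies both to $X$ and to $\VMO(\mathbb T)$, which is M-embedded by \cite{P17}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:oO}]
Let $J\colon K(\ell^2)\to M_0$ be a bounded operator, and let $e_{pq}$ be the matrix units. A sequence of matrix units with distinct rows and distinct columns is equivalent to the basis of $c_0$. Its image is therefore the sequence of terms of a weakly unconditionally Cauchy series in the reflexive space $E$, and such a series converges. It follows that $\|Je_{pq}\|_E\to0$ as $\min(p,q)\to\infty$. Note also that compact subsets of $\L$ are bounded in operator norm, by the uniform boundedness principle.

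Fix $N$. We can choose, alternately, integers $m_1<\dots<m_N$ and compact sets $\K_1\subset\dots\subset\K_N$ in $\L$ such that $\|LJe_{m_am_b}\|\le N^{-2}$ in both of the following cases:
\[
a,b\le i\ \text{ and }\ L\notin\K_i;\qquad\qquad a,b>i\ \text{ and }\ L\in\K_i.
\]
Put
\[
T=\sum_{1\le a<b\le N}\frac{e_{m_am_b}}{b-a}.
\]
Testing on the vector which equals $1$ at $m_1,\dots,m_N$ and $0$ elsewhere gives $\|T\|\ge\log N-1$.

Given $L\in\L$, let $i$ be the least index with $L\in\K_i$, or $i=N+1$ if there is none. The terms of $T$ with $b<i$ or $a>i$ contribute at most $1$ to $\|LJT\|$. The remaining terms have $a\le i\le b$. They form a nonnegative matrix dominated by twice the Hilbert matrix in the variables $i-a$ and $b-i$, so its norm is at most $2\pi$. Taking the supremum over $L$, we get
\[
\|JT\|_{M_0}\le1+2\pi\|J\|.
\]
Since $N$ is arbitrary, $J$ is not bounded below.

A space of $o$--$O$ type is M-embedded \cite{P17}, and hence has property (u). The second assertion now follows from Corollary \ref{cor:KVMO}.
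\end{proof}

\end{document}
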